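\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A short proof of asymptotic normality for local likelihood estimation
in dynamic interaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the central limit theorem of
Krei{\ss}, Mammen and Polonik for time-varying parameters in counting process
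networks. It uses a subset of the original assumptions and covers the same range
of bandwidths. The likelihood is expanded once, around a deterministic point,
and neither the Newton--Kantorovich theorem nor a martingale central limit
theorem is invoked. The bias term of the original statement needs a change of
sign and a missing matrix factor. We prove the corrected statement, and we show
by an example that the correction cannot be avoided.
\end{abstract}

\section{Introduction}
This paper is about networks in which pairs of actors generate events at random
times. Each pair carries a counting process, a covariate process, and an
indicator telling whether the pair is currently active. For an active pair the
intensity is log-linear in the covariates, with coefficients that vary in time.
Krei{\ss}, Mammen and Polonik \cite{KMP} estimate these coefficients by
maximizing a kernel-weighted likelihood. Their main theorem says that the
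estimator is asymptotically normal as the number of actors grows, even though
the network may be sparse and the pairs may be dependent. Our purpose is to give
a simpler proof of that theorem.

\subsection{Literature Review and Related Work}
Counting process models for network events with constant coefficients were
studied by Butts \cite{Butts} and by Perry and Wolfe \cite{PW}. Local
likelihoods for hazard models appear in \cite{Hjort,FGK}, and for time-varying
Cox coefficients in \cite{CaiSun,TZW}. The network estimator of \cite{KMP} is
also the subject of the dissertation \cite{Thesis}. Later work treats testing
under network mixing conditions \cite{Kreiss,KMP2} and node-specific parameters
\cite{CQXYZ}. We are not aware of an earlier simplification of the proof in
\cite{KMP}. All our comments on that paper refer to its arXiv version.

That proof consists of six lemmas, three propositions and an auxiliary fact. It
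passes from the true parameter to a deterministic approximation $\theta_{0,n}$,
from there to a random root of the compensated score, and from there to the
estimator. Each of the last two passages applies the Newton--Kantorovich
theorem, and the Gaussian limit comes from Rebolledo's theorem
\cite{Rebolledo,ABGK}.

Three ideas below are taken from \cite{KMP}: the point $\theta_{0,n}$, the
separate treatment of pairs that are inactive at the target time in the bias
calculation, and the sorting of covariances by the number of shared actors.
Lemma~\ref{lem:root} is a form of Cram\'er's local maximum argument
\cite{Cramer}. Using concavity to get consistency and normality at one stroke
goes back to \cite{AG,HP}. Proving a central limit theorem through an
exponential martingale is classical as well, see \cite[Chapter VIII]{JS}.

\subsection{Our Work}
The proof becomes shorter for three reasons.
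\begin{enumerate}
\item We expand the likelihood only at $\theta_{0,n}$. The random intermediate
root disappears, together with the analysis of its existence, its rate and the
Hessian at it. One elementary lemma on concave functions locates both
$\theta_{0,n}$ and the estimator.
\item We split every average, and not only the bias, according to activity at
the target time. One part is then controlled by its first moment. In the other
part, a single estimate disposes of all overlapping pairs, for the Hessian, the
variance and the bias alike.
\item The summands of the Hessian have nonnegative inner products. Hence its
convergence follows from an upper bound on one scalar second moment, and this
bound is obtained by dropping indicators.
\end{enumerate}
No result of \cite{KMP} is used. Besides calculus, Fubini's theorem and the
basic convergence theorems of probability, we need only two standard facts. The
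integral of a locally bounded predictable process against a compensated counting
process is a local martingale, and a bounded local martingale has constant mean.

One point of the statement has to be changed. The centering printed in
\cite{KMP} is incorrect for bandwidths of the optimal order, so we prove the
theorem with the correct centering (see Remark~\ref{rem:bias}).

Section~\ref{sec:model} contains the model, the assumptions and the theorem. The
whole proof is in Section~\ref{sec:proof}. The appendix gives a counterexample
to the printed centering.

\section{Link-based dynamic models}\label{sec:model}

\subsection{Estimation with time-varying coefficients}
Let $L_n$ be the set of all pairs of distinct actors in $\{1,\dots,n\}$,
unordered for undirected networks and ordered for directed ones. Pairs are
denoted by $a,b$, and $|a\cap b|$ is the number of actors they share. We
suppress the index $n$ on the processes. With respect to a filtration satisfying
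the usual conditions, $(N_a)_{a\in L_n}$ is a multivariate counting process on
$[0,T]$, so no two components jump together. Its intensities are
\[
\lambda_a(s)=C_a(s)\exp\big(\theta_0(s)^TX_a(s)\big),
\]
where $C_a(s)\in\{0,1\}$ and $X_a(s)\in\IR^q$ are predictable and
$\theta_0:[0,T]\to\Theta\subseteq\IR^q$ is deterministic. Thus
$M_a(t)=N_a(t)-\int_0^t\lambda_a(s)\dd s$ is a local martingale. For a fixed
$t_0\in(0,T)$, a kernel $K$ and a bandwidth $h=h_n$, the local log-likelihood is
\[
\ell_T(\theta,t_0)=\sum_{a\in L_n}\int_0^T\frac1hK\Big(\frac{s-t_0}h\Big)
\Big[\theta^TX_a(s)\dd N_a(s)-C_a(s)e^{\theta^TX_a(s)}\dd s\Big].
\]
Throughout we write
\begin{gather*}
\theta_*=\theta_0(t_0),\qquad s_u=t_0+uh,\qquad U_h=[t_0-h,t_0+h],\qquad
I_a=C_a(t_0),\\
p_n(s)=\IP(C_a(s)=1),\qquad p_n=p_n(t_0),\qquad l_n=|L_n|\,p_n,\qquad
\kappa=\int K^2(u)\dd u,
\end{gather*}
and $L_n(t_0)=\{a:I_a=1\}$. Integrals in $u$ or $u'$ run over $[-1,1]$. Vectors
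and matrices carry the Euclidean (Frobenius) norm and inner product.

\subsection{Assumptions}
The following are the parts of Assumptions (A1)--(A7) of \cite{KMP} that we
need. As in that paper, where $(1,2)$ stands for a generic pair, all bounds and
limits are uniform in the pairs $a,b$.

{\bf (A1) Marginal laws.} {\em For $s\in U_h$ the law of $(C_a(s),X_a(s))$ does
not depend on $a$. Given $C_a(s)=1$, the vector $X_a(s)$ has a density $f_s$,
not depending on $n$, with respect to a measure $\mu$.}

{\bf (A2) Kernel and bandwidth.} {\em $K\ge0$ is bounded and supported on
$[-1,1]$, with $\int K(u)\dd u=1$ and $\int uK(u)\dd u=0$. Moreover $h\to0$,
$l_nh\to\infty$ and $l_nh^5=O(1)$.}

{\bf (A3) Smoothness.} {\em $\Theta$ is convex, $\theta_*$ is an interior point,
and $\theta_0$ is $C^2$ near $t_0$.}

{\bf (A4) Moments.} {\em For $\mu$-almost every $y$ the map $s\mapsto f_s(y)$ is
$C^2$. There are bounded, open, convex sets $U\ni t_0$ and
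$V\ni\theta_*$, $V\subseteq\Theta$, such that, with $R=\sup_{\theta\in V}\|\theta\|$,
\[
G_a(s)=\|X_a(s)\|^2e^{R\|X_a(s)\|}\quad\text{and}\quad
W_a(s)=(1+\|X_a(s)\|)\,G_a(s),
\]
we have
\begin{gather}
\int\sup_{s\in U}\sum_{k=0}^2(1+\|y\|^{3-k})\,|\partial_s^kf_s(y)|\;
e^{R\|y\|}\dd\mu(y)<\infty,\label{a:dom}\\
\sup_{s,t\in U_h}\IE\big(G_a(s)G_b(t)\,\big|\,I_a=I_b=1\big)=O(1)
\quad\text{for all }a,b,\label{a:GG}\\
\sup_{s\in U_h}\IE\big(W_a(s)\,\big|\,C_a(s)=1,\,I_a=0\big)=O(1).\label{a:W}
\end{gather}}

{\bf (A5) Identifiability.} {\em If $\theta^Ty=0$ for $f_{t_0}\mathrm d\mu$-almost
every $y$, then $\theta=0$.}

{\bf (A6) Dependence of the indicators.} {\em For $w=K$ and for $w=K^2/\kappa$,
\begin{gather}
\int w(u)\frac{p_n(s_u)}{p_n}\dd u\to1,\label{a:p}\\
\iint w(u)w(u')\frac{\IP(C_a(s_u)=C_b(s_{u'})=1)}{p_n^2}\dd u\dd u'\to1
\quad\text{if }|a\cap b|=0,\label{a:pp}\\
\int K(u)\,\IP(C_a(s_u)=1,\,I_a=0)\dd u=O(hp_n),\label{a:new}\\
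\IP(I_a=I_b=1)=O(p_n^2)\quad\text{if }|a\cap b|\le1.\label{a:II}
\end{gather}}

For the last assumption put
\begin{gather*}
\tau_a(\theta,s)=X_a(s)X_a(s)^Te^{\theta^TX_a(s)},\qquad
g(\theta,s)=\int\big(\theta^Ty\,e^{\theta_0(s)^Ty}-e^{\theta^Ty}\big)f_s(y)\dd\mu(y),
\end{gather*}
and $\Sigma=-\partial_{\theta^2}g(\theta_*,t_0)$, where $\partial_{\theta^2}$
denotes the Hessian. Let $\theta_{0,n}$ be the maximizer of
$\phi_n(\theta)=\int K(u)g(\theta,s_u)\dd u$. It exists for large $n$ by the
first step in the proof of Proposition~\ref{prop:bias}, which does not use (A7).
Finally let
\begin{gather*}
D_a(s)=X_a(s)\big(e^{\theta_0(s)^TX_a(s)}-e^{\theta_{0,n}^TX_a(s)}\big),\\
r_a(s)=C_a(s)D_a(s)-\partial_\theta g(\theta_{0,n},s).
\end{gather*}

{\bf (A7) Dependence of the covariates.} {\em For $|a\cap b|=0$ the matrix
\[
F_n(u,u')=\IE\big(\tau_a(\theta_*,s_u)\tau_b(\theta_*,s_{u'})\,\big|\,
C_a(s_u)=C_b(s_{u'})=1\big)
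\]
does not depend on $a,b$ and converges to $\Sigma^2$ for all $u,u'\in[-1,1]$.
For such $a,b$ and each coordinate $k$,
\begin{equation}\label{a:rr}
\iint K(u)K(u')\,\IE\big(r_a^{(k)}(s_u)r_b^{(k)}(s_{u'})\,\big|\,I_a=I_b=1\big)
\dd u\dd u'=o\Big(\frac1{l_nh}\Big).
\end{equation}}

Nothing has been added to the hypotheses of \cite{KMP}. We have left out their
moment bound on $\sup_s\|X_a(s)\|$, their conditions on two-time densities,
their analogues of \eqref{a:pp} and of the convergence of $F_n$ for overlapping
pairs, and that convergence along arbitrary sequences $\theta_n\to\theta_*$.

\subsection{The main asymptotic result}
The two bias quantities are exactly those of \cite{KMP}:
\begin{align*}
v&=\int u^2K(u)\dd u\cdot\partial_s^2\partial_\theta g(\theta_*,s)\big|_{s=t_0},\\
B_n&=\frac1{l_n}\sum_{a\in L_n}\int_0^T\frac1hK\Big(\frac{s-t_0}h\Big)
\frac{(1-I_a)C_a(s)}h\,\tau_a(\theta_0(s),s)\,\theta_0'(t_0)\,\frac{t_0-s}h\dd s.
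\end{align*}

\begin{theorem}\label{thm:main}
Assume (A1)--(A7). With probability tending to one,
$\partial_\theta\ell_T(\cdot,t_0)$ has a root $\hat\theta_n(t_0)$, which is the
unique maximizer of $\ell_T(\cdot,t_0)$. We have $B_n=O_P(1)$ and
\begin{equation}\label{eq:main}
\sqrt{l_nh}\,\Big(\hat\theta_n(t_0)-\theta_0(t_0)-\tfrac12h^2\Sigma^{-1}v
+h^2\Sigma^{-1}B_n\Big)\overset{\mathcal D}{\to}N\big(0,\kappa\Sigma^{-1}\big).
\end{equation}
If $|L_n(t_0)|/l_n\to1$ in probability, the same holds with $|L_n(t_0)|$ in
place of $l_n$.
\end{theorem}

The condition in the last sentence turns out to be automatic, see
Remark~\ref{rem:size}.

\begin{remark}\label{rem:bias}
In \cite[Theorem 2.1]{KMP} the two bias terms of \eqref{eq:main} are printed as
$+\frac12h^2\Sigma^{-1}v-h^2B_n$. If $l_nh^5\to0$, both versions are negligible
and the two statements are equivalent. Otherwise the printed one can fail, as
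the appendix shows. The difference comes from three slips in the original proof.
The Hessian enters the expansion of $\theta_{0,n}$ with the wrong sign, the
factor $s-t_0$ turns into $t_0-s$ in the derivation of $B_n$, and the inverse
Hessian is lost in passing from the compensated score to its root.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Below, $n$ is large, $w$ is either $K$ or $K^2/\kappa$, and $c$ is a constant
that does not depend on $n$, on pairs or on times. For an array of processes
$Y=(Y_a)$ let $\bar Y_a=\int w(u)C_a(s_u)Y_a(s_u)\dd u$ and
\[
\IA_w^1[Y]=\frac1{l_n}\sum_aI_a\bar Y_a,\qquad
\IA_w^0[Y]=\frac1{l_n}\sum_a(1-I_a)\bar Y_a,\qquad \IA_w=\IA_w^1+\IA_w^0.
\]
The subscript is omitted when $w=K$, and $\tau(\theta)$ denotes the array
$(\tau_a(\theta,\cdot))$. By \eqref{a:dom} and \eqref{a:p}, and by \eqref{a:W},
\eqref{a:new} and $w\le cK$, respectively,
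\begin{equation}\label{eq:first}
\IE\,\IA_w[W]=O(1),\qquad \IE\,\IA_w^0[W]=O(h).
\end{equation}
For $\theta,\eta\in V$ we have $\|\tau_a(\theta,s)\|\le G_a(s)\le W_a(s)$ and, by
the mean value theorem,
\begin{equation}\label{eq:lip}
\|\tau_a(\theta,s)-\tau_a(\eta,s)\|\le\|\theta-\eta\|\,W_a(s).
\end{equation}
Shrink $U$ so that $\theta_0(U)\subseteq V$ and $\theta_0',\theta_0''$ are
bounded and continuous on $U$. On $V\times U$, condition \eqref{a:dom} permits
differentiation under the integral. It shows that
\begin{align*}
\partial_\theta g(\theta,s)&=\int y\big(e^{\theta_0(s)^Ty}-e^{\theta^Ty}\big)
f_s(y)\dd\mu(y)&&\text{is $C^2$ in $s$,}\\
-\partial_{\theta^2}g(\theta,s)&=\int yy^Te^{\theta^Ty}f_s(y)\dd\mu(y)
&&\text{is Lipschitz in $(\theta,s)$.}
\end{align*}
The last integral equals $\IE(\tau_a(\theta,s)\,|\,C_a(s)=1)$, and $\Sigma$ is
positive definite by (A5).

\begin{lemma}\label{lem:root}
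Let $\psi_n:\IR^q\to[-\infty,\infty)$ be concave, possibly random, and $C^2$ on
$V$. Suppose that $\|\psi_n''(\theta)+\Sigma\|\le
\alpha_n+\beta_n\|\theta-\theta_*\|$ on $V$, where $\alpha_n=o_P(1)$ and
$\beta_n=O_P(1)$. Let $\eta_n\to\theta_*$ and $\psi_n'(\eta_n)=o_P(1)$. Then,
with probability tending to one, $\psi_n$ has a unique maximizer $m_n$, this is
a root of $\psi_n'$ in $V$, and
\[
m_n-\eta_n=\big(\Sigma^{-1}+o_P(1)\big)\psi_n'(\eta_n).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the least eigenvalue of $\Sigma$. Consider the closed ball around
$\eta_n$ of radius $\rho=4\|\psi_n'(\eta_n)\|/\delta+1/n=o_P(1)$. With
probability tending to one it lies in $V$, and on it $\psi_n''=-\Sigma+o_P(1)$
uniformly. When this error is at most $\delta/2$, Taylor's formula gives on the
boundary
\[
\psi_n(\theta)-\psi_n(\eta_n)\le\rho\|\psi_n'(\eta_n)\|-\delta\rho^2/4<0.
\]
So the maximum over the ball is attained at an interior point $m_n$. As $\psi_n$
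is concave, and strictly so on the ball, $m_n$ is the only global maximizer.
Finally,
$0=\psi_n'(m_n)=\psi_n'(\eta_n)-(\Sigma+o_P(1))(m_n-\eta_n)$, by integrating
$\psi_n''$ along the segment from $\eta_n$ to $m_n$.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $\|Y_a(s)\|\le cG_a(s)$ for all $a$ and $s\in U_h$, then
\[
\IE\big\|\IA_w^1[Y]\big\|^2\le\max_{|a\cap b|=0}p_n^{-2}
\big|\IE\big(I_aI_b\langle\bar Y_a,\bar Y_b\rangle\big)\big|+O\big(l_n^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Expand the square. There are at most $|L_n|^2=l_n^2/p_n^2$ terms with
$|a\cap b|=0$, and they give the maximum. By \eqref{a:GG}, every term has
$\IE(I_aI_b\|\bar Y_a\|\|\bar Y_b\|)\le c\,\IP(I_a=I_b=1)$. This is $O(p_n)$ for
the $O(n^2)$ terms with $|a\cap b|=2$. By \eqref{a:II} it is $O(p_n^2)$ for the
$O(n^3)$ terms with $|a\cap b|=1$. After division by $l_n^2$ these terms total
$O(1/l_n+1/n)$, which is $O(l_n^{-1/2})$ because $1\le l_n\le n^2$.
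\end{proof}

\begin{proposition}\label{prop:lln}
$\IA_w[\tau(\theta_*)]\to\Sigma$ in probability.
\end{proposition}

\begin{proof}
Write $\tau=\tau(\theta_*)$ and $H=\IA_w^1[\tau]$. By \eqref{eq:first},
$\IA_w[\tau]-H\to0$ in $L^1$, and by \eqref{a:p},
\[
\IE\,\IA_w[\tau]=\int w(u)\frac{p_n(s_u)}{p_n}\big(\Sigma+O(h)\big)\dd u\to\Sigma.
\]
Hence $\IE\|H-\Sigma\|^2=\IE\|H\|^2-\|\Sigma\|^2+o(1)$, and it is enough to show
$\limsup\IE\|H\|^2\le\|\Sigma\|^2$. In view of Lemma~\ref{lem:overlap} we must
bound $\iint w(u)w(u')k_n(u,u')\dd u\dd u'$ for $|a\cap b|=0$, where
\[
k_n(u,u')=p_n^{-2}\,\IE\Big[I_aI_b\,C_a(s_u)C_b(s_{u'})
\tr\big(\tau_a(\theta_*,s_u)\tau_b(\theta_*,s_{u'})\big)\Big].
\]
The trace is nonnegative, since $\tr(xx^Tyy^T)=(x^Ty)^2$. So dropping indicators
can only increase $k_n$. Dropping $C_aC_b$ gives $0\le k_n\le c$, by
\eqref{a:GG} and \eqref{a:II}. Dropping $I_aI_b$ gives $k_n\le\pi_n\tr F_n$,
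where $\pi_n(u,u')$ is the ratio in \eqref{a:pp}. Thus, for any $\varepsilon>0$,
\[
k_n\le\big(\|\Sigma\|^2+\varepsilon\big)\pi_n
+c\,\Ind\big\{\tr F_n>\|\Sigma\|^2+\varepsilon\big\}.
\]
The indicator does not depend on $a,b$. It tends to zero pointwise by (A7),
because $\tr\Sigma^2=\|\Sigma\|^2$. By \eqref{a:pp} and bounded convergence, the
integral of the right-hand side against $w(u)w(u')$ tends to
$\|\Sigma\|^2+\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:bias}
We have $\theta_{0,n}=\theta_*+\frac12h^2\Sigma^{-1}v+o(h^2)$, $B_n=O_P(1)$, and
\[
\IA[D]=-h^2B_n+o_P\big((l_nh)^{-1/2}\big).
\]
\end{proposition}

\begin{proof}
The function $\phi_n$ is concave, and
$\|\phi_n''(\theta)+\Sigma\|\le c(h+\|\theta-\theta_*\|)$ on $V$. Since
$\partial_\theta g(\theta_*,t_0)=0$ and $\int uK(u)\dd u=0$, a Taylor expansion
in $s$ gives $\phi_n'(\theta_*)=\frac12h^2v+o(h^2)$. Lemma~\ref{lem:root} with
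$\eta_n=\theta_*$ now yields the existence and the expansion of $\theta_{0,n}$,
as well as $\phi_n'(\theta_{0,n})=0$.

In particular, $\theta_0(s_u)-\theta_{0,n}=uh\theta_0'(t_0)+O(h^2)$ uniformly in
$u$. The derivative of $\theta\mapsto X_a(s)e^{\theta^TX_a(s)}$ is
$\tau_a(\theta,s)$, so by \eqref{eq:lip}
\begin{equation}\label{eq:D}
\begin{gathered}
\|D_a(s_u)\|\le ch\,G_a(s_u),\\
\big\|D_a(s_u)-uh\,\tau_a(\theta_0(s_u),s_u)\theta_0'(t_0)\big\|\le ch^2W_a(s_u).
\end{gathered}
\end{equation}
By the definition of $B_n$, applying $\IA^0$ to the term subtracted in the second
line gives exactly $-h^2B_n$. Hence \eqref{eq:first} shows that
$\|B_n\|\le ch^{-1}\IA^0[W]=O_P(1)$ and $\IA^0[D]=-h^2B_n+O_P(h^3)$. Here
$h^3=o((l_nh)^{-1/2})$ by (A2).

It remains to treat $\IA^1[D]$. Because $\phi_n'(\theta_{0,n})=0$, we have
$\bar D_a=\int K(u)r_a(s_u)\dd u$. For $|a\cap b|=0$, conditions \eqref{a:rr} and
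\eqref{a:II} therefore give
$p_n^{-2}\IE(I_aI_b\langle\bar D_a,\bar D_b\rangle)=o(1/(l_nh))$. (Fubini's
theorem applies by \eqref{eq:D} and by \eqref{a:GG} with $a=b$.)
Lemma~\ref{lem:overlap} for $Y=D/h$ and (A2) then yield
\[
l_nh\,\IE\big\|\IA^1[D]\big\|^2\le o(1)+O\big(l_n^{1/2}h^3\big)=o(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:clt}
$\displaystyle Z_n:=\frac1{\sqrt{l_nh}}\sum_a\int_0^TK\Big(\frac{s-t_0}h\Big)
X_a(s)\dd M_a(s)\overset{\mathcal D}{\to}N(0,\kappa\Sigma)$.
\end{proposition}

\begin{proof}
Fix $z\in\IR^q$. Put $\sigma^2=\kappa z^T\Sigma z$,
$\xi_a(s)=(l_nh)^{-1/2}K(\frac{s-t_0}h)z^TX_a(s)$, and
\[
Q(t)=\sum_a\int_0^t\xi_a^2\lambda_a\dd s,\qquad
\Psi(t)=\sum_a\int_0^t\big(e^{\ii\xi_a}-1-\ii\xi_a\big)\lambda_a\dd s.
\]
Then $|\Psi|\le Q/2$. By \eqref{eq:lip}, \eqref{eq:first} and
Proposition~\ref{prop:lln} with $w=K^2/\kappa$,
\begin{gather*}
Q(T)=\kappa\,z^T\IA_w[\tau(\theta_*)]z+O(h)\,\IA_w[W]=\sigma^2+o_P(1),\\
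\big|\Psi(T)+\tfrac12Q(T)\big|\le\sum_a\int_0^T|\xi_a|^3\lambda_a\dd s
\le\frac{c\,\IA[W]}{\sqrt{l_nh}}=o_P(1).
\end{gather*}
Let $\mathcal E(t)=\exp\big(\ii\sum_a\int_0^t\xi_a\dd M_a-\Psi(t)\big)$. A jump of
$N_a$ multiplies $\mathcal E$ by $e^{\ii\xi_a}$, and between jumps its
logarithmic derivative is $-\sum_a(e^{\ii\xi_a}-1)\lambda_a$. Thus
$\mathrm d\mathcal E=\mathcal E_-\sum_a(e^{\ii\xi_a}-1)\dd M_a$, and $\mathcal E$
is a local martingale. Stop it at
$S=\inf\{t:Q(t)\ge\sigma^2+1\}\wedge T$. As $Q$ is continuous, the stopped
process is bounded by $e^{(\sigma^2+1)/2}$, so $\IE\,\mathcal E(S)=1$. Moreover
$\IP(S=T)\to1$. Hence the bounded variables
$\mathcal E(S)-e^{\ii z^TZ_n+\sigma^2/2}$ tend to zero in probability, and
$\IE e^{\ii z^TZ_n}\to e^{-\sigma^2/2}$. L\'evy's continuity theorem finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\psi_n=\ell_T(\cdot,t_0)/l_n$ is concave. Since $\IA[W]<\infty$
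almost surely, it is $C^2$ on $V$, with $\psi_n''(\theta)=-\IA[\tau(\theta)]$. By
\eqref{eq:lip},
\[
\|\psi_n''(\theta)+\Sigma\|\le\big\|\IA[\tau(\theta_*)]-\Sigma\big\|
+\IA[W]\,\|\theta-\theta_*\|.
\]
By Proposition~\ref{prop:lln} and \eqref{eq:first}, this bound has the form
required in Lemma~\ref{lem:root}. Substituting
$\mathrm dN_a=\mathrm dM_a+\lambda_a\dd s$ and using
Propositions~\ref{prop:bias} and \ref{prop:clt}, we get
\[
\sqrt{l_nh}\,\psi_n'(\theta_{0,n})=Z_n+\sqrt{l_nh}\,\IA[D]
=Z_n-\sqrt{l_nh^5}\,B_n+o_P(1)=O_P(1).
\]
Lemma~\ref{lem:root} with $\eta_n=\theta_{0,n}$ now provides $\hat\theta_n(t_0)$
and the expansion
\[
\sqrt{l_nh}\,\big(\hat\theta_n(t_0)-\theta_{0,n}+h^2\Sigma^{-1}B_n\big)
=\Sigma^{-1}Z_n+o_P(1).
\]
Inserting the expansion of $\theta_{0,n}$ and using $l_nh^5=O(1)$ gives
\eqref{eq:main}. The last assertion follows from Slutsky's lemma. It also covers
the factor $1/l_n$ in $B_n$, because $\sqrt{l_nh^5}\,B_n=O_P(1)$.
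\end{proof}

\begin{remark}\label{rem:size}
Under (A1)--(A7) we always have $|L_n(t_0)|/l_n\to1$ in probability. Indeed,
$\IE\,\IA^1[1]\to1$ by \eqref{a:p} and \eqref{a:new}. The proof of
Lemma~\ref{lem:overlap} applies to $Y\equiv1$, and with \eqref{a:pp} it gives
$\limsup\IE(\IA^1[1]^2)\le1$. So $\IA^1[1]\to1$ in $L^2$. Finally,
$|L_n(t_0)|/l_n-\IA^1[1]$ is nonnegative and its mean tends to zero.
\end{remark}

\section{Appendix}

\subsection{A counterexample to the printed centering}
Take an undirected network with $T=2$, $t_0=1$, $\Theta=\IR$, $X_a\equiv1$ and
$K=\frac12\Ind_{[-1,1]}$. Let $\zeta_a$ be independent, uniform on $(0,2)$ and
known at time $0$, and set $C_a(s)=\Ind\{\zeta_a<\max(s,1)\}$. Given the
$\zeta_a$, let the $N_a$ be independent Poisson processes with intensities
$C_a(s)\lambda(s)$, where $\lambda=e^{\theta_0}$ is smooth. Choose
$h=l_n^{-1/5}$.

All assumptions of \cite{KMP} hold, including those we omitted. The covariates
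are constant, different pairs are independent, $p_n(s)=\max(s,1)/2$, and
$\IP(C_a(s)=1,I_a=0)=(s-1)_+/2$. Condition \eqref{a:rr} holds because
$r_a\equiv0$ on $\{I_a=1\}$.

Here $\partial_\theta g(\theta,s)=\lambda(s)-e^\theta$, so $\Sigma=\lambda(1)$ and
$v=\lambda''(1)/3$. The variable $B_n$ is a sum of independent terms, with
variance $O(1/(l_nh))$ and mean
\[
-\frac12\int_0^1u^2\lambda(s_u)\,\theta_0'(1)\dd u\to-\frac{\lambda'(1)}6 .
\]
Theorem~\ref{thm:main} thus gives the bias
$h^2(\lambda''(1)+\lambda'(1))/(6\lambda(1))$. This agrees with a direct
calculation. In this example $e^{\hat\theta_n(1)}$ is the number of events in
$U_h$ divided by the total time of activity in $U_h$, and the ratio of the
expectations of these two quantities is
\[
\frac{\int(1+hu_+)\lambda(1+hu)\dd u}{\int(1+hu_+)\dd u}
=\lambda(1)+h^2\,\frac{\lambda''(1)+\lambda'(1)}6+o(h^2).
\]
Since $l_nh^5=1$, the statistic printed in \cite{KMP} equals the one in
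\eqref{eq:main} plus $\Sigma^{-1}v-(1+\Sigma^{-1})B_n$. Its limit is therefore
normal with mean
\[
\frac{\lambda''(1)}{3\lambda(1)}+\Big(1+\frac1{\lambda(1)}\Big)\frac{\lambda'(1)}6
\]
instead of $0$. For $\lambda(s)=1+(s-1)^2$ we have $B_n=0$ and the mean is $2/3$,
so the sign in front of $v$ has to be changed. For $\lambda(s)=1+s$ we have $v=0$
and the mean is $1/4$. Changing only the sign in front of $B_n$ would leave the
mean $-1/12$, so the factor $\Sigma^{-1}$ is needed too.

\end{document}
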